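\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\def\NC{N\kern-1ptC}
\def\NN{N\kern-1ptN}
\def\K{{\sf K}}
\def\Pan{{\sf P}}
\def\Cat{\operatorname{Cat}}
\def\supp{\operatorname{supp}}
\def\Conf{\operatorname{Conf}}
\def\grad{\operatorname{grad}}
\def\ep{\varepsilon}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\MM{\mathcal M}

\begin{document}

\title{Positive and generalised Panyushev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit bijection which carries the Panyushev map of a root poset with its simple roots deleted to the positive Kreweras map, and we deduce the periodicity conjectured by Panyushev.
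We then construct, by one rule for all Weyl groups and all $m$, a bijection between the dominant regions of the $m$-Catalan arrangement and the $m$-divisible non-crossing partitions.
It is obtained by following the zeros of a pencil of polynomial vector fields on the orbit space, and for $m=1$ it is the bijection of Armstrong, Stump and Thomas.
This yields generalised, and generalised positive, Panyushev maps with the properties requested by Krattenthaler and Stump.
The maps depend on a bipartite Coxeter element, and we prove that some such dependence is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}

The Catalan number of a Weyl group $W$ counts both its non-crossing partitions and its non-nesting partitions, the latter being the antichains of the root poset.
Panyushev~\cite{Pan} conjectured that a simple operation on these antichains, now also called rowmotion, is periodic of small order.
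Armstrong, Stump and Thomas~\cite{AST} proved this by means of a uniformly characterised bijection which turns Panyushev's map into the Kreweras map.

Both families have extensions depending on a positive integer $m$.
These are Armstrong's $m$-divisible non-crossing partitions~\cite{Arm} and the dominant regions of the $m$-Catalan arrangement, enumerated by Athanasiadis~\cite{Ath}.
Each extension contains a subset of \emph{positive} elements.
On both sides, the sets and their positive subsets are counted by
\begin{equation}\label{eq:cat}
\Cat^{(m)}(W)=\prod_{i=1}^n\frac{mh+d_i}{d_i}
\qquad\text{and}\qquad
\Cat_+^{(m)}(W)=\prod_{i=1}^n\frac{mh+d_i-2}{d_i},
\end{equation}
where $d_1\le\dots\le d_n=h$ are the degrees of $W$.

Krattenthaler and Stump~\cite{KS} studied a positive Kreweras map on positive $m$-divisible non-crossing partitions and established cyclic sieving for it.
Their article ends with three problems about the non-nesting side \cite[Sec.~7.3]{KS}.
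The first is Panyushev's conjecture on the order of his map when the simple roots are deleted, which they record as open in type~$D$.
The second asks for an equivariant bijection between positive non-nesting and positive non-crossing partitions.
The third asks for extensions of both Panyushev maps to all $m$ having the orbit structures of the Kreweras maps.
They point out that no uniform link between the two $m$-extensions was available.

\medskip

Our first set of results settles the first two problems.
Theorem~\ref{thm:pos} provides the equivariant bijection.
It has a non-recursive description: the non-crossing partition is read off from the times at which simple roots are missing from the support of the iterated antichain; see Theorem~\ref{thm:itin}.
Panyushev's periodicity conjecture and cyclic sieving follow in Corollary~\ref{cor:pan}.

Our second set of results concerns arbitrary $m$.
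We exhibit a space of polynomial vector fields on the orbit space of $W$ which contains one field whose zeros are indexed by the dominant regions, and another whose zeros are indexed by the $m$-divisible non-crossing partitions.
It also contains fields of mixed kind.
Following the zeros along a pencil gives bijections between all these index sets; see Theorem~\ref{thm:Psi}.
One of them reduces the problem for general $m$ to the case $m=1$ for parabolic subgroups.
We obtain the generalised Panyushev maps of the third problem in Theorem~\ref{thm:main}.
They depend only on the root system and a bipartite Coxeter element.
Theorem~\ref{thm:nogo} shows that no solution can depend on the root system alone.

\medskip

There are two limitations.
First, our arguments make no case distinctions, but they use the theorem of \cite{AST}, whose proof is case-by-case.
Second, for $m\ge2$ we fall short of a combinatorial rule.
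Our maps are the Kreweras maps transported along a bijection defined by analytic continuation.
Since \eqref{eq:cat} already implies that some bijection exists, the contribution here is the uniform construction and its naturality.

\medskip

Several ingredients come from earlier work.
Williams~\cite{Wil} conjectured descriptions of Kreweras-type maps by toggles, in which the toggles at the non-simple roots already play a separate role; see also \cite{DFI} for type~$A$.
The configurations in Section~\ref{sec:order} are those of Coelho Sim\~oes~\cite{Sim} and of Buan, Reiten and Thomas~\cite{BRT}.
Bijections involving dominant regions for general $m$ are known in individual classical types; see for instance \cite{FKT}.
The indexing of critical points by regions is due to Varchenko~\cite{Var}, and logarithmic derivations are used to write down critical equations in \cite{CDFV}.
The idea that non-crossing partitions should be the zeros of an equivariant polynomial map comes from the parking space conjectures of Armstrong, Reiner and Rhoades~\cite{ARR}.
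Rhoades~\cite{Rho} compared such zero sets by deformation, and Douvropoulos~\cite{Dou} proposed the Lyashko--Looijenga map as a route to their equivariant enumeration.

\medskip

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:pos} treats $m=1$.
The deformation is the subject of Section~\ref{sec:def}, and the generalised Panyushev maps are constructed in Section~\ref{sec:gen}.
Section~\ref{sec:open} lists what remains open.
Two local computations are deferred to Appendix~\ref{app}.

\section{A general setup for non-crossing and non-nesting partitions}
\label{sec:setup}

We collect here the definitions and the known results which are needed later. For background we refer to \cite{Arm,KS,STW}.

Let $\Phi$ be an irreducible crystallographic root system of rank $n$, with long roots of squared length $2$.
Let $\Phi^+$ be its positive roots, $\Delta=\{\alpha_s\mid s\in S\}$ its simple roots, and $W$ its Weyl group.
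We write $\psi$ for the involution of $S$ and of $\Phi^+$ induced by $-w_\circ$.
Fix a partition $S=L\sqcup R$ into two sets of commuting reflections, with $L=\emptyset$ if $n=1$.
The involution $\psi$ preserves $L$ and $R$ if $h$ is even, and exchanges them if $h$ is odd.
For $J\subseteq S$, let $c_J$ be the product of the elements of $J\cap L$ followed by those of $J\cap R$, and put $c=c_S=c_Lc_R$.

We call a construction \emph{natural} if it commutes with all isomorphisms of triples $(\Phi,\Delta,L)$.
A natural construction thus commutes with every diagram automorphism, except possibly in type $A_{2k}$.
For reducible systems, all constructions are applied to each component.

\subsection{$m$-divisible non-crossing partitions and their Kreweras maps}

Let $\ell$ be reflection length, let $\le$ be absolute order, and put $\NC(W)=[1,c]$.
The map $\K(w)=cw^{-1}$ is an order-reversing permutation of $\NC(W)$.
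We have $\NC(W)\cap W_J=[1,c_J]=\NC(W_J)$.
The \emph{support} of $w$ is the smallest $J$ with $w\in W_J$.
The smallest parabolic subgroup containing $w$ is denoted by $W_w$. Its positive roots are taken to be those in $\Phi^+$.

The set $\NC^{(m)}(W)$ consists of the tuples $(w_0,\dots,w_m)$ with $w_0\cdots w_m=c$ and $\sum\ell(w_i)=n$.
Such a tuple is \emph{positive} if $w_0\cdots w_{m-1}$ has support $S$, and $\NC^{(m)}_+(W)$ is the set of positive tuples.
For $m=1$ we identify $(w_0,w_1)$ with $w_0$.

Consider the pairs $(j,s)$ with $j\in\Z$, where $s\in L$ for odd $j$ and $s\in R$ for even $j$.
Define reflections $r(j,s)$ by
\[
r(1,s)=s,\qquad r(0,s)=s,\qquad r(j+2,s)=c\,r(j,s)\,c^{-1}.
\]
Those with a given $j$ commute, and form \emph{layer} $j$.
It is classical that $r(j+h,\psi s)=r(j,s)$, and that each reflection occurs exactly once in the layers $1,\dots,h$.
In particular, layer $h$ is $R$ and layer $h-1$ is $c^{-1}Lc$.

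Order the reflections by these $h$ layers, and arbitrarily within a layer.
By Athanasiadis, Brady and Watt~\cite{ABW}, every $w\in\NC(W)$ has a unique increasing reduced word in reflections, and this word is the lexicographically first one.
Its letters, the \emph{letters of $w$}, do not depend on the order within the layers.
They are the simple reflections of $W_w$; see also \cite[Ch.~4]{STW}.

\begin{lemma}\label{lem:letters}
Let $w\in\NC(W)$, and let $t\le w$ be a reflection.
If no reflection below $w$ lies in a lower layer than $t$, or if none lies in a higher layer, then $t$ is a letter of $w$.
\end{lemma}

\begin{proof}
In the first case, put $t$ first in its layer. The lexicographically first reduced word for $w$ then begins with $t$.
The second case is the first one for $w^{-1}\le c_Rc_L$, whose layers are ours in reverse order.
\end{proof}

Write $w=w'w''$, where $w''$ is the product of the letters of $w$ in the layers $h-1$ and $h$.
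A tuple is positive if and only if $w_m''=1$; see \cite[Sec.~2.2]{KS}.
The \emph{generalised Kreweras map} and the \emph{positive Kreweras map} are the permutations
\begin{align*}
\K^{(m)}(w_0,\dots,w_m)&=(cw_mc^{-1},w_0,\dots,w_{m-1}),\\
\K_+^{(m)}(w_0,\dots,w_m)&=(cw_{m-1}''w_mc^{-1},w_0,\dots,w_{m-2},w_{m-1}')
\end{align*}
of $\NC^{(m)}(W)$ and of $\NC_+^{(m)}(W)$, respectively.
(In \cite[Sec.~2.3]{KS} these maps carry a tilde.)
For $m=1$ they are $\K$ and $\K_+(w)=c(w')^{-1}$.

\subsection{Non-nesting partitions and their Panyushev maps}

Let $\NN(W)$ be the set of antichains of the root poset $\Phi^+$.
The \emph{Panyushev map} $\Pan$ sends $A$ to the set of minimal roots among those which lie below no element of $A$.
The same rule in the poset $\Phi^+\setminus\Delta$ defines the \emph{positive Panyushev map} $\Pan_+$ on its set $\NN_+(W)$ of antichains.
The support of $A$ consists of all $s$ for which $\alpha_s$ lies weakly below an element of $A$.
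A subscript $J$ indicates that a map refers to $W_J$.

\begin{theorem}[{\sc \cite[Main Theorem]{AST}}]\label{thm:AST}
There is a unique family of bijections $\Theta_J:\NN(W_J)\to\NC(W_J)$, $J\subseteq S$, multiplicative over components, such that $\Theta_J\circ\Pan_J=\K_J\circ\Theta_J$ and
\[
\Theta_J(A)=\Theta_I(A)\,c_{R\cap(J\setminus I)}
\qquad\text{whenever }\supp A\subseteq I\subseteq J.
\]
\end{theorem}

We put $\Theta=\Theta_S$. By uniqueness, it is natural.
In \cite{AST} the recursion reads $\alpha(A)=c_{L\setminus I}\,\alpha_I(A)$.
Our $\Theta(A)$ is $c_R\,\alpha(A)\,c_R$, where $\alpha$ is their bijection with the roles of $L$ and $R$ exchanged.

For $m\ge0$, the \emph{$m$-Catalan arrangement} consists of the hyperplanes $\alpha(x)=j$ with $\alpha\in\Phi^+$ and $j\in\{-m,\dots,m\}$, where $\alpha(x)=\langle\alpha,x\rangle$.
Let $\NN^{(m)}(W)$ be the set of its regions in the dominant chamber, and $\NN^{(m)}_+(W)$ the subset of bounded ones.
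For $m\ge1$, the support of a region consists of all $s$ such that $\alpha_s<m$ on it.
The regions with support $J$ correspond to the elements of $\NN_+^{(m)}(W_J)$.

For $m=1$, we identify a region with the set of maximal roots among those which are less than $1$ on it.
For a bounded region, we delete the simple roots from this antichain to obtain an element of $\NN_+(W)$.

\section{The positive Panyushev map}
\label{sec:pos}

The maps $\Pan_+$ and $\K_+$ differ from $\Pan$ and $\K$ by involutions attached to the simple roots.
We first show that $\Theta$ respects these involutions, and then draw the consequences.

\subsection{Toggles at the simple roots}

For $s\in S$, let $t_s$ be the involution of $\NN(W)$ which adds $\alpha_s$ to $A$ if $s\notin\supp A$, removes it if $\alpha_s\in A$, and fixes $A$ otherwise.
These involutions commute, and $t_s$ does not affect which of the three cases holds for $s'\ne s$.

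On the non-crossing side, put
\[
N_s=\NC(W_{S\setminus\{s\}}),\qquad T_s=\{w\in\NC(W)\mid s\le w\}.
\]
If $s\in L$, then $N_s=[1,sc]$, and $w\mapsto sw$ is a bijection from $N_s$ to $T_s$.
If $s\in R$, then $N_s=[1,cs]$, and the same holds for $w\mapsto ws$.
Let $\tau_s$ exchange $N_s$ and $T_s$ in this way and fix all other elements.

\begin{lemma}\label{lem:toggle}
We have $\Theta\circ t_s=\tau_s\circ\Theta$ for all $s\in S$.
\end{lemma}

\begin{proof}
Let $J=S\setminus\{s\}$ and $A\in\NN(W_J)$.
Write $A=\Pan_J(B)$ and $v=\Theta_J(B)$, so that $u=\Theta_J(A)$ equals $c_Jv^{-1}$.
The only minimal root outside $\Phi_J^+$ is $\alpha_s$, and every other such root lies above it.
Hence $\Pan(B)=t_s(A)$, and so $\Theta(t_sA)=c\,\Theta(B)^{-1}$.

If $s\in L$, Theorem~\ref{thm:AST} gives $\Theta(A)=u$ and $\Theta(t_sA)=cv^{-1}=su$.
If $s\in R$, it gives $\Theta(A)=us$ and $\Theta(t_sA)=csv^{-1}=u$.
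As $A$ varies, $u$ runs through $N_s$.
Thus $\Theta$ maps the $2$-cycles of $t_s$ onto those of $\tau_s$.
\end{proof}

In particular, the $\tau_s$ commute. For $J\subseteq S$ we write $t_J$ and $\tau_J$ for the products over $s\in J$.

\begin{lemma}\label{lem:Xi}
The bijection $\Xi=\Theta\circ t_R$ preserves supports, and $\alpha_s\in A$ if and only if $s\le\Xi(A)$.
Moreover, $\tau_s$ preserves $N_{s'}$ and $T_{s'}$ for $s'\ne s$.
\end{lemma}

\begin{proof}
If $\supp A\subseteq J$, then
\[
\Xi(A)=\tau_{R\setminus J}\,\Theta(t_{R\cap J}A)=\tau_{R\setminus J}\big(\Xi_J(A)\,c_{R\setminus J}\big)=\Xi_J(A).
\]
So $\Xi$ maps $\NN(W_J)$ onto $\NC(W_J)$ for every $J$.
The remaining assertions follow from $\Xi\circ t_s=\tau_s\circ\Xi$.
\end{proof}

\subsection{The equivariant bijection}

\begin{lemma}\label{lem:Kplus}
For $w\in\NC_+(W)$ we have $\K_+(w)=\tau_L\K\tau_R(w)$.
\end{lemma}

\begin{proof}
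Let $R'=\{s\in R\mid s\le w\}$ and $u=wc_{R'}$.
Since $w$ lies in no $N_s$, we have $\tau_R(w)=u$.
By Lemma~\ref{lem:letters}, $R'$ is the set of letters of $w$ in layer $h$, so the other letters of $w$ are the letters of $u$.
By the same lemma, no reflection of layer $h$ lies below $u$, and the letters of $u$ in layer $h-1$ are the $c^{-1}sc$ with $s$ in
\[
L'=\{s\in L\mid c^{-1}sc\le u\}.
\]
Therefore $w'=u\,c^{-1}c_{L'}c$, and $\K_+(w)=c_{L'}\K(u)$.

Now let $s\in L$. Since $\K$ reverses order,
\[
\K(u)\in T_s\iff u\le sc,
\qquad\quad
\K(u)\in N_s\iff c^{-1}sc\le u.
\]
The first condition fails because $L\subseteq\supp u$. The second says that $s\in L'$.
Hence $\tau_L\K(u)=c_{L'}\K(u)$.
\end{proof}

\begin{theorem}\label{thm:pos}
The formula
\[
\Theta_+(A)=\Theta\big(A\cup\{\alpha_s\mid s\in L\setminus\supp A\}\big)
\]
defines a bijection $\Theta_+:\NN_+(W)\to\NC_+(W)$ with $\Theta_+\circ\Pan_+=\K_+\circ\Theta_+$.
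Furthermore,
\begin{equation}\label{eq:supp}
s\notin\supp A\iff s\le\Theta_+(A).
\end{equation}
\end{theorem}

\begin{proof}
On $\NN_+(W)$, the involution $t_S$ adds all simple roots outside the support.
It is a bijection onto the antichains of full support.
As $\Theta_+=\Theta t_L=\Xi t_S$, bijectivity and \eqref{eq:supp} follow from Lemma~\ref{lem:Xi}.

The order ideal generated by $t_SA$ is the union of $\Delta$ and the ideal generated by $A$.
Hence $\Pan_+(A)=\Pan(t_SA)$.
By Theorem~\ref{thm:AST} and Lemmas~\ref{lem:toggle} and~\ref{lem:Kplus},
\[
\Theta_+\Pan_+(A)=\Theta\, t_L\Pan\, t_R\,t_L(A)=\tau_L\K\tau_R\,\Theta_+(A)=\K_+\Theta_+(A).\qedhere
\]
\end{proof}

\subsection{An explicit description, the order, and cyclic sieving}
\label{sec:order}

Let $\mathcal L$ be the set of pairs $(j,s)$ as above, with $j$ taken modulo $2h-2$.
It is permuted by $\Sigma(j,s)=(j+h,\psi s)$, and $\Sigma^2(j,s)=(j+2,s)$.

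For $w\in\NC_+(W)$, the \emph{configuration} $\Conf(w)\subseteq\mathcal L$ consists of the pairs with $1\le j\le h$ for which $r(j,s)$ is a letter of $w$, and the pairs with $h<j\le2h-2$ for which $r(j,s)$ is a letter of $w^{-1}c$.
It has $n$ elements and determines $w$.
The definition of $\K_+$ and the uniqueness of increasing words give
\begin{equation}\label{eq:shift}
\Conf(\K_+w)=\Sigma\Conf(w);
\end{equation}
compare \cite[Sec.~2.4]{KS}.
Put $\hat s=(1,s)$ for $s\in L$, and $\hat s=(h,\psi s)$ for $s\in R$.

\begin{theorem}\label{thm:itin}
For every $A\in\NN_+(W)$,
\[
\Conf(\Theta_+A)=\big\{\Sigma^{-k}\hat s\mid k\in\Z,\ s\notin\supp\Pan_+^k(A)\big\}.
\]
In particular, $A$ is determined by the supports of its iterates, and $\Theta_+$ is the only equivariant bijection satisfying \eqref{eq:supp}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:letters}, $s\le w$ is equivalent to $\hat s\in\Conf(w)$.
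Equivariance, \eqref{eq:supp} and \eqref{eq:shift} therefore give
\begin{equation}\label{eq:it}
s\notin\supp\Pan_+^k(A)\iff\Sigma^{-k}\hat s\in\Conf(\Theta_+A).
\end{equation}
Every element of $\mathcal L$ occurs on the right-hand side, since
\begin{equation}\label{eq:cover}
(2i+1,s)=\Sigma^{2i}\hat s\quad(s\in L),\qquad (2i,s)=\Sigma^{2i-1}\hat s\quad(s\in R).\qedhere
\end{equation}
\end{proof}

\begin{example}
In type $A_3$ with $L=\{s_1,s_3\}$, the map $\Pan_+$ exchanges $A=\{\alpha_1+\alpha_2\}$ and $\{\alpha_2+\alpha_3\}$.
The missing simple reflections are alternately $s_3$ and $s_1$, which gives the configuration $\{(1,s_3),(3,s_3),(5,s_3)\}$.
The corresponding factorisation is $c=s_3\cdot s_1s_2s_1\cdot s_1$, and $\Theta_+(A)$ is the product of its first two factors.
\end{example}

The first part of the next result contains parts (i) and (ii) of \cite[Conj.~2.3]{Pan}, with the correction for type $A_2$ made in \cite{KS}.

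\begin{corollary}\label{cor:pan}
\begin{enumerate}
\item We have $\Pan_+^{h-1}=\psi$. The order of $\Pan_+$ is $h-1$ if $\psi$ fixes every non-simple positive root, and it is $2h-2$ otherwise.
\item The set $\NN_+(W)$ and the polynomial $\prod_i[h+d_i-2]_q/[d_i]_q$ exhibit the cyclic sieving phenomenon for the action of $\Z/(2h-2)$ by $\Pan_+$.
\item On every orbit of $\Pan_+$, the average of $|S\setminus\supp A|$ is $n/(h-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\Sigma^{h-1}$ sends $(j,s)$ to $(j,\psi s)$ if $h$ is even, and to $(j+h-1,s)$ if $h$ is odd.
In both cases it exchanges $\hat s$ and $\widehat{\psi s}$.
By \eqref{eq:it}, the iterates of $\Pan_+^{h-1}(A)$ and of $\psi(A)$ have the same supports, so these two antichains are equal.
The orbit of $\emptyset$ consists of $\emptyset$ and the sets of roots of height $k$ for $2\le k\le h-1$.
Its length is $h-1$, and (1) follows.

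Assertion (2) follows from Theorem~\ref{thm:pos} and the same statement for $\K_+$, which is part of the cyclic sieving theorem in \cite[Sec.~2.5]{KS}.

By \eqref{eq:cover} and its image under $\Sigma$, the elements $\Sigma^{-k}\hat s$ with $s\in S$ and $0\le k<2h-2$ cover $\mathcal L$ exactly twice.
So \eqref{eq:it} holds for exactly $2n$ of these pairs $(k,s)$, which proves (3).
\end{proof}

\section{Deforming the Catalan arrangement}
\label{sec:def}

For integers $a,b\ge0$ with $a+b=m$, put
\[
\MM^{a,b}=\big\{(\pi,D)\mid \pi=(u,w_1,\dots,w_a)\in\NC^{(a)}(W),\ D\in\NN^{(b)}(W_u)\big\}.
\]
Thus $\MM^{0,m}=\NN^{(m)}(W)$ and $\MM^{m,0}=\NC^{(m)}(W)$.
By \eqref{eq:cat}, there are as many choices for $D$ as there are length-additive factorisations of $u$ into $b+1$ factors. Hence
\begin{equation}\label{eq:count}
|\MM^{a,b}|=\Cat^{(m)}(W).
\end{equation}
In this section we realise all these sets as fibres of a single covering.

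\subsection{Vector fields on the orbit space}

Let $V$ be the complex span of $\Phi$, with its bilinear form, and let $M=V/W$.
The eigenspace of $c$ for $e^{2\pi i/h}$ is a line on which no root vanishes.
Let $z_0$ be the point of this line at which the highest root equals $1$.

Let $f_1,\dots,f_n$ be Saito's flat basic invariants~\cite{Sai}, whose linear span is canonical.
Since $f_1,\dots,f_{n-1}$ vanish at $z_0$, we may require $f_n(z_0)=1$.
Put
\[
e=\frac{\partial}{\partial f_n},\qquad E=\sum_i\frac{d_i}{h}f_i\frac{\partial}{\partial f_i}.
\]
A vector field on $M$ has \emph{weight} $k$ if it raises degrees by $k$.
We use the Frobenius structure of Saito and Dubrovin \cite[Lectures~3 and~4]{Dub} in the following form.

\begin{enumerate}
\item[(F1)] The polynomial vector fields on $M$ carry a commutative, associative, $\C[M]$-bilinear product $\circ$ with unit $e$, determined by the above data. A product of fields of weights $k$ and $k'$ has weight $k+k'+h$.
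\item[(F2)] The matrix $U$ of multiplication by $E$ is the product of $(\langle\grad f_i,\grad f_j\rangle)_{i,j}$ and a constant invertible matrix. The matrix $U-f_n\operatorname{Id}$ does not depend on $f_n$.
\item[(F3)] On a dense open set, the eigenvalues $u_1,\dots,u_n$ of $U$ are local coordinates, the fields $\partial/\partial u_i$ are orthogonal idempotents, and $E=\sum u_i\,\partial/\partial u_i$.
\end{enumerate}

Let $\mathcal V_m$ be the space of polynomial vector fields on $M$ of weight at most $mh$.
We call a member of $\mathcal V_m$ \emph{simple} if it has $\Cat^{(m)}(W)$ non-degenerate zeros.

\begin{lemma}\label{lem:bezout}
A field $G\in\mathcal V_m$ has at most $\Cat^{(m)}(W)$ isolated zeros, counted with multiplicity.
The simple fields form a Zariski open set, over which the non-degenerate zeros form a covering space.
\end{lemma}

\begin{proof}
The polynomials $G(f_i)$ have degree at most $mh+d_i$ on $V$.
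Since $\C[V]$ is free of rank $|W|=\prod d_i$ over $\C[M]$, an isolated zero of multiplicity $\mu$ on $M$ accounts for multiplicity $\mu|W|$ on $V$.
B\'ezout's theorem gives the bound.
Non-degenerate zeros persist under small perturbations, and the bound excludes further ones near a simple field.
This gives the covering, and shows that the simple fields form an open set.
As this set is also constructible, it is Zariski open.
\end{proof}

\subsection{Non-crossing partitions as zeros}

By (F2), $\det U$ is an equation of the discriminant, and the roots $z$ of $\det(U(y)+z)$ are the points at which the line $y+\C e$ meets it.
Bessis labels each root by an element of $W$, as follows.
One starts at the image of $z_0$, passes above the discriminant to this line, descends to the root, and takes the monodromy of a small loop around it.
We need the following case of his trivialisation theorem; see also \cite{Dou}.

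\begin{theorem}[{\sc \cite[Sec.~7, Thm.~7.20]{Bes}}]\label{thm:bes}
The labelling is a bijection from the set of $y\in M$ whose roots all lie in $\{0,1,\dots,a\}$ onto $\NC^{(a)}(W)$.
If $y$ has label $(w_0,\dots,w_a)$, then $j$ is a root of multiplicity $\ell(w_j)$.
The path to $y+je$, lifted to $V$ with initial point $z_0$, ends at a point with stabiliser $W_{w_j}$.
\end{theorem}

For $\pi\in\NC^{(a)}(W)$, let $y_\pi$ be the point with label $\pi$, and let $v_\pi\in V$ be the end point of the lifted path for $j=0$.
The assignment $\pi\mapsto v_\pi$ is natural, because $z_0$ is. Define
\[
X_a=E\circ(E+e)\circ(E+2e)\circ\dots\circ(E+ae)\in\mathcal V_a.
\]
This field lies in the image of $U$.
By (F2), it is a combination of gradients, and so it comes from a $W$-invariant polynomial vector field on $V$ of degree at most $ah+1$. We denote that field by $X_a$ as well.

\begin{proposition}\label{prop:X}
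Let $\pi\in\NC^{(a)}(W)$ have first entry $u$. Then $X_a(v_\pi)=0$.
The derivative of $X_a$ at $v_\pi$ acts invertibly on the fixed space of $W_u$, and by a positive real scalar on the span of each irreducible component of the root system of $W_u$.
\end{proposition}

The proof is given in Appendix~\ref{app}.

\subsection{Regions as zeros}

Let $\nabla$ be the flat connection of $V$.
The operator $\nabla_e$ maps the invariant polynomial fields on $V$ bijectively onto the polynomial fields on $M$; see \cite{Yo1}.
Hence $\zeta_b=\nabla_e^{-b}E$ is a well-defined invariant field of degree $bh+1$.

\begin{theorem}[{\sc Yoshinaga \cite{Yo1,Yo2}}]\label{thm:yos}
Each field $\nabla_{\grad f_i}\zeta_b$, of degree $bh+d_i-1$, is the leading term of a polynomial field tangent to all hyperplanes of the $b$-Catalan arrangement.
Any such lifts, for $i=1,\dots,n$, are linearly independent at every point outside the arrangement.
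\end{theorem}

Indeed, by \cite{Yo1} the leading terms form a basis for the Coxeter multiarrangement of constant multiplicity $2b+1$.
They lift because the cone over the $b$-Catalan arrangement is free \cite{Yo2}, so that Ziegler's restriction map \cite{Zie} is onto.
The determinant of the lifts is non-zero, is divisible by the defining polynomial of the arrangement, and has the same degree.

Let $\theta_i$ be the lift which minimises the Hermitian norm $\int_V\|\theta(x)\|^2\exp(-\|x\|^2)\,dx$.
It is unique, hence $W$-invariant, and it depends linearly on $f_i$.
For $\ep>0$, put $\theta_{i,\ep}(x)=\ep^{bh+d_i-1}\theta_i(x/\ep)$, and define
\begin{align}
Y^{a,b}_\ep(x)&=X_a(x)-\ep^2\sum_{\alpha\in\Phi^+}\sum_{j=-b}^{b}\frac{\alpha}{\alpha(x)-j\ep},\label{eq:Y}\\
G^{a,b}_\ep&=\sum_{i=1}^n\big\langle\theta_{i,\ep},Y^{a,b}_\ep\big\rangle\frac{\partial}{\partial f_i}.\label{eq:G}
\end{align}
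Tangency cancels the denominators in \eqref{eq:G}.
Thus the $i$-th coefficient is an invariant polynomial of degree at most $(bh+d_i-1)+(ah+1)=mh+d_i$, and $G_\ep^{a,b}\in\mathcal V_m$.
This field depends polynomially on $\ep$.
It does not depend on the choice of $f_1,\dots,f_{n-1}$ within the flat invariants, and so it is natural.

\begin{proposition}\label{prop:G}
For small $\ep>0$, the field $G_\ep^{a,b}$ is simple.
Its non-degenerate zeros are indexed by $\MM^{a,b}$, naturally and continuously in $\ep$.
The zero with index $(\pi,D)$ is the image of a point $v_\pi+\ep z_D+O(\ep^2)$ with $z_D\in D$.
\end{proposition}

This proof is also given in Appendix~\ref{app}.

\subsection{The deformation}

\begin{theorem}\label{thm:Psi}
Let $a+b=m$. If $\ep>0$ is small, and $\eta>0$ is small enough in terms of $\ep$, then all the fields
\[
(1-t)\,G_\ep^{0,m}+t\,G_\ep^{a,b},\qquad t=r+i\eta\, r(1-r),\quad 0\le r\le1,
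\]
are simple. Following their zeros from $r=0$ to $r=1$ gives a bijection
\[
\Psi^{a,b}:\NN^{(m)}(W)\longrightarrow\MM^{a,b},
\]
which is natural and does not depend on $\ep$ or $\eta$.
The map $\Psi^{0,m}$ is the identity.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bezout} and Proposition~\ref{prop:G}, there is a non-zero polynomial $\delta(t,\ep)$ which vanishes whenever the displayed field is not simple.
Choose $\ep_0>0$ so small that, on $(0,\ep_0)$, Proposition~\ref{prop:G} applies and the roots of $\delta(\cdot,\ep)$ are given by convergent Puiseux series in $\ep$.
Decreasing $\ep_0$, we may assume that the imaginary part of each root is either identically zero or nowhere zero on this interval.

Now let $\ep$ range over a compact subinterval of $(0,\ep_0)$.
The imaginary parts of the roots in the open upper half-plane are then bounded below by some $\eta_0>0$.
For $0<\eta<\eta_0$, the interior of the path meets no root.
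The fields at its two ends are simple by Proposition~\ref{prop:G}.
Hence the path lies in the simple locus and varies continuously with $(\ep,\eta)$, and so does the indexing of the zeros at its ends.
By Lemma~\ref{lem:bezout}, the resulting bijection is defined and constant.

Naturality follows from that of the fields and of the indexing.
For $a=0$ the pencil is constant.
\end{proof}

In particular, $\Psi^{m,0}$ is a uniformly defined bijection from $\NN^{(m)}(W)$ to $\NC^{(m)}(W)$, which makes no use of Theorem~\ref{thm:AST}.
In order to recover the Panyushev map for $m=1$, we shall use $\Psi^{m-1,1}$ instead.

\section{The generalised Panyushev maps}
\label{sec:gen}

We now combine the two previous sections. Afterwards we show that the choice of a Coxeter element cannot simply be dropped.

\subsection{The construction}

Let $u\in\NC(W)$. It is a product of the simple reflections of $W_u$ in some order, and we first conjugate it to a bipartite product by a fixed rule.
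On each component of the Dynkin diagram of $W_u$, there is a unique integer function $\chi$ with maximum $1$ such that $\chi(s')=\chi(s)+1$ whenever $s$ and $s'$ are adjacent and $s$ precedes $s'$.
As long as the minimum of $\chi$ is negative, conjugate by the product of the generators at which it is attained.
This moves them from the front of the word to its end, and increases their values by $2$.
Eventually $\chi$ takes only the values $0$ and $1$.
We obtain a bipartition $L_u=\chi^{-1}(0)$, $R_u=\chi^{-1}(1)$, and an element $g_u\in W_u$ such that $g_uug_u^{-1}$ is the corresponding bipartite Coxeter element.
For $u=c$ we have $g_u=1$ and $L_u=L$.
Let $\Theta_u$ and $\Xi_u$ be the bijections of Theorem~\ref{thm:AST} and Lemma~\ref{lem:Xi} for $W_u$ with this bipartition.

Given $D\in\NN^{(m)}(W)$, write
\[
\Psi^{m-1,1}(D)=\big((u,w_2,\dots,w_m),A\big),\qquad A\in\NN(W_u),
\]
and define
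\begin{equation}\label{eq:Thetam}
\Theta^{(m)}(D)=(w_0,\,w_0^{-1}u,\,w_2,\dots,w_m),\qquad w_0=g_u^{-1}\Theta_u(A)\,g_u.
\end{equation}
Let $F(D)$ be defined in the same way, with $\Xi_u$ in place of $\Theta_u$.

The positive bijection $\Theta^{(m)}_+$ is defined by induction on the rank, using the cancellation argument of the involution principle~\cite{GM}.
An unbounded region $D$ has support $J\subsetneq S$, and is thus an element of $\NN_+^{(m)}(W_J)$.
If its image in $\NC_+^{(m)}(W_J)$ is $(w_0,\dots,w_m)$, put
\[
\beta(D)=(w_0,\dots,w_{m-1},\,w_mc_J^{-1}c).
\]
For a bounded region $D$, let $\Theta_+^{(m)}(D)$ be the first positive term of the sequence
\[
F(D),\quad (F\beta^{-1})F(D),\quad (F\beta^{-1})^2F(D),\quad\dots
\]

\begin{theorem}\label{thm:main}
For every Weyl group $W$ and every $m\ge1$, the maps
\[
\Theta^{(m)}:\NN^{(m)}(W)\to\NC^{(m)}(W),\qquad
\Theta_+^{(m)}:\NN_+^{(m)}(W)\to\NC_+^{(m)}(W)
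\]
are natural bijections, with $\Theta^{(1)}=\Theta$ and $\Theta_+^{(1)}=\Theta_+$.
Consequently,
\[
\Pan^{(m)}=\big(\Theta^{(m)}\big)^{-1}\K^{(m)}\,\Theta^{(m)}
\qquad\text{and}\qquad
\Pan_+^{(m)}=\big(\Theta_+^{(m)}\big)^{-1}\K_+^{(m)}\,\Theta_+^{(m)}
\]
are natural permutations of the dominant regions and of the bounded dominant regions.
They equal $\Pan$ and $\Pan_+$ for $m=1$, and they have the orbit structures of $\K^{(m)}$ and $\K_+^{(m)}$ for all $m$.
\end{theorem}

\begin{proof}
For fixed $u$, the map $A\mapsto w_0$ in \eqref{eq:Thetam} is a bijection onto $[1,u]$.
An element of $\NC^{(m)}(W)$ is the same as an element $(u,w_2,\dots,w_m)$ of $\NC^{(m-1)}(W)$ together with some $w_0\le u$.
By Theorem~\ref{thm:Psi}, both $\Theta^{(m)}$ and $F$ are therefore bijections.

By induction, $\beta$ is a bijection from the regions with support $J$ onto the tuples for which $w_0\cdots w_{m-1}$ has support $J$.
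So $F\beta^{-1}$ is an injective map defined on the non-positive tuples, and its image is the complement of $F(\NN_+^{(m)}(W))$.
It decomposes $\NC^{(m)}(W)$ into cycles and paths.
The paths begin at the elements of $F(\NN_+^{(m)}(W))$ and end at the positive tuples.
Hence $\Theta_+^{(m)}$ is well defined and bijective.

All the ingredients are natural.
So are the Kreweras maps, since isomorphisms respect $c$ and the layers.
For $m=1$, the map $\Psi^{0,1}$ is the identity and $u=c$.
Thus $\Theta^{(1)}=\Theta$ and $F=\Xi$.
Since $\Xi$ preserves supports, the sequence defining $\Theta_+^{(1)}$ stops at its first term, which is $\Xi t_S(A)=\Theta_+(A)$.
Theorems~\ref{thm:AST} and~\ref{thm:pos} now give $\Pan^{(1)}=\Pan$ and $\Pan_+^{(1)}=\Pan_+$.
\end{proof}

In particular, the cyclic sieving theorem of \cite{KS} for $\K_+^{(m)}$ holds for the action of $\Pan_+^{(m)}$ on bounded dominant regions.

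\begin{remark}
The classical Panyushev map is present for every $m$.
Let $\sigma_j$ replace $(w_{j-1},w_j)$ by $(w_{j-1}w_jw_{j-1}^{-1},w_{j-1})$.
These Hurwitz moves satisfy the braid relations, and $\K^{(m)}=\sigma_1\cdots\sigma_m$.
Through $\Theta^{(m)}$ they act on the dominant regions.
By \eqref{eq:Thetam}, the generator $\sigma_1$ fixes $(u,w_2,\dots,w_m)$ and applies the Panyushev map of $W_u$ to the antichain $A$.
\end{remark}

\subsection{The dependence on the Coxeter element}

The maps $\Pan$ and $\Pan_+$ depend only on the root poset, and so they commute with all diagram automorphisms.
For general $m$ this cannot be achieved.

\begin{theorem}\label{thm:nogo}
Let $W$ be of type $A_2$, and let $m\ge2$ be even.
No permutation of $\NN^{(m)}(W)$ with the cycle type of $\K^{(m)}$ commutes with $\psi$.
The same holds for $\NN_+^{(m)}(W)$ and $\K_+^{(m)}$.
\end{theorem}

\begin{proof}
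For a permutation commuting with $\psi$, the regions fixed by $\psi$ form a union of orbits.
By convexity, these are the regions which meet the ray $\alpha_1(x)=\alpha_2(x)>0$.
The arrangement cuts this ray where $\alpha_1(x)$ lies in $\{1,2,\dots,m\}\cup\{\frac12,\frac22,\dots,\frac m2\}$, that is, in $3m/2$ points.
So there are $3m/2+1$ fixed regions, and $3m/2$ of them are bounded.

The map $\K^{(m)}$ rotates the vector $(\ell(w_0),\dots,\ell(w_m))$.
This vector has sum $2$ and odd length, so it has no rotational symmetry.
Hence all orbit lengths are multiples of $m+1$.
But $m+1<3m/2+1<2(m+1)$.

By \cite[Sec.~2.4]{KS}, the map $\K_+^{(m)}$ acts on certain two-element subsets of $\Z/(3m+1)$ by adding $3$.
Since $3m+1$ is prime to $6$, all orbits have length $3m+1$.
But $0<3m/2<3m+1$.
\end{proof}

\section{Further open problems}
\label{sec:open}

The first problem addresses the main shortcoming of our construction.

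\begin{openproblem}
Give a combinatorial description of $\Psi^{m-1,1}$, or of another natural bijection between the same sets.
\end{openproblem}

Theorem~\ref{thm:itin} describes $\Theta_+$ without reference to $\Theta$, which suggests a way of removing the case analysis in \cite{AST}.

\begin{openproblem}
Prove, without the classification, that the set in Theorem~\ref{thm:itin} is the configuration of a positive non-crossing partition.
\end{openproblem}

Finally, part (iii) of \cite[Conj.~2.3]{Pan} is not covered by our results.

\begin{openproblem}
Show that the average of $|A|$ on every orbit of $\Pan_+$ is $\frac n2\cdot\frac{h-2}{h-1}$.
\end{openproblem}

\appendix

\section{Proofs: The zeros of the vector fields}
\label{app}

We prove Propositions~\ref{prop:X} and~\ref{prop:G}. Let $p:V\to M$ be the quotient map.
By a theorem of Steinberg, the gradients of the $f_i$ at a point $v$ span the fixed space $Z$ of the stabiliser of $v$.
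The bilinear form is non-degenerate on $Z$, since $Z$ is defined over $\mathbb R$.
Hence $dp_v$ is injective on $Z$, and by (F2) the matrix $U(p(v))$ has rank $\dim Z$.

\subsection{Proof of Proposition~\ref{prop:X}}

Put $Q(z)=(z+1)\cdots(z+a)$. Multiplication by $X_a$ is the operator $UQ(U)$.

\medskip\noindent
{\sc Step 1: the zeros on $M$.}
If $X_a(y)=0$, then $UQ(U)$ vanishes at $y$.
The eigenvalues of $U(y)$ then lie in $\{0,-1,\dots,-a\}$, and so $y$ is one of the points $y_\pi$.

Conversely, let $\pi=(w_0,\dots,w_a)$.
The kernel of $U(y_\pi)+j=U(y_\pi+je)$ has dimension $\ell(w_j)$, by the rank computation above and Theorem~\ref{thm:bes}.
These dimensions add up to $n$.
Thus $U(y_\pi)$ is diagonalisable, and $X_a(y_\pi)=0$.

We have found exactly $\Cat^{(a)}(W)$ zeros. By Lemma~\ref{lem:bezout}, all of them are non-degenerate.

\medskip\noindent
{\sc Step 2: the fixed space.}
Write $v=v_\pi$ and $y=y_\pi$.
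By invariance, $X_a(v)$ lies in $Z$. It is annihilated by $dp_v$, so it is zero.
Let $\Lambda$ be the derivative of $X_a$ at $v$.
It commutes with $W_u$, and so it preserves $Z$.
The map $dp_v$ intertwines $\Lambda$ with the derivative of $X_a$ at $y$, which is invertible by Step~1.
Hence $\Lambda$ is invertible on $Z$.

\medskip\noindent
{\sc Step 3: the components.}
Let $\Phi'$ be an irreducible component of the root system of $W_u$.
Its span is an irreducible $W_u$-module which occurs only once in $V$.
By Schur's lemma, $\Lambda$ acts on it by a scalar $\kappa$.
Let $\varphi=\prod_{\alpha\in\Phi'}\alpha$.
Since $X_a$ is tangent to the mirrors, $X_a(\varphi)/\varphi$ is a polynomial. Its value at $v$ is $|\Phi'|\kappa$.

The function $\varphi$ is $W_u$-invariant.
It therefore descends to a holomorphic germ at $y$, which vanishes at $y$ and divides $\det U=u_1\cdots u_n$.
Apply the Weierstrass preparation theorem in the variable $f_n$.
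By (F2), it shows that $\varphi$ is a unit times a product of $\nu\ge1$ of the eigenvalues $u_i$, all of which tend to $0$ at $y$.
By (F3), we have $X_a(u_i)=u_iQ(u_i)$ on a dense open set.
The logarithmic derivative of the unit along $X_a$ vanishes at $y$, because $X_a$ does.
Taking the limit at $y$, we obtain $|\Phi'|\kappa=\nu\,Q(0)=\nu\,a!$.
Hence $\kappa>0$. \qed

\subsection{Proof of Proposition~\ref{prop:G}}

Fix $\pi$ with first entry $u$, and keep the notation above.
Let $\Phi_u^+$ be the set of positive roots vanishing at $v$, and let $V_u$ be their span, so that $V=Z\oplus V_u$.

Suppose that $z$ lies outside the $b$-Catalan arrangement of $W_u$.
By \eqref{eq:Y}, the expression $\ep^{-1}Y_\ep^{a,b}(v+\ep z)$ extends holomorphically in $(z,\ep)$ to $\ep=0$, where it equals
\begin{equation}\label{eq:limit}
\Lambda z-\sum_{\alpha\in\Phi_u^+}\sum_{j=-b}^b\frac{\alpha}{\alpha(z)-j}.
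\end{equation}
This field is the direct sum of an invertible linear field on $Z$ and a field on $V_u$.
On the real points of $V_u$, the latter is the gradient of
\[
\tfrac12\langle z,\Lambda z\rangle-\sum_{\alpha\in\Phi_u^+}\sum_{j=-b}^b\log|\alpha(z)-j|.
\]
By Proposition~\ref{prop:X}, this function has positive definite Hessian on every region $D\in\NN^{(b)}(W_u)$.
It tends to $+\infty$ at the boundary of $D$ and at infinity.
It therefore has a unique critical point $z_D\in D$, and $z_D$ is a non-degenerate zero of \eqref{eq:limit}.
By the implicit function theorem, $Y^{a,b}_\ep$ has a non-degenerate zero
\[
x_{\pi,D}(\ep)=v_\pi+\ep z_D+O(\ep^2)
\]
for small $\ep>0$, depending continuously on $\ep$.

This point lies on none of the hyperplanes $\alpha(x)=j\ep$ with $|j|\le b$.
Hence $p$ is a local isomorphism there, and the $\theta_{i,\ep}$ form a basis by Theorem~\ref{thm:yos}.
So $p(x_{\pi,D}(\ep))$ is a non-degenerate zero of $G_\ep^{a,b}$.

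These zeros are distinct for small $\ep$.
For different $\pi$ they have different limits $y_\pi$.
For the same $\pi$, an element of $W$ relating two of the points $x_{\pi,D}(\ep)$ must fix $v_\pi$, whereas the points $z_D$ lie in different $W_u$-orbits.
By \eqref{eq:count}, we have found $\Cat^{(m)}(W)$ non-degenerate zeros, and by Lemma~\ref{lem:bezout} there are no others.
The indexing is natural because the points $v_\pi$ and $z_D$ are. \qed

\end{document}
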